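\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\uh}{\hat{\mathbf{u}}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bbh}{\hat{\boldsymbol{\beta}}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\bep}{\boldsymbol{\epsilon}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\mFdr}{\mathrm{mFdr}}
\newcommand{\mfdr}{\mathrm{mfdr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}

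\title{Finite-sample validity of marginal and local false discovery rates for the lasso with correlated features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local false discovery rates for the lasso refer a statistic for each feature to the standard normal distribution. Miller and Breheny showed that these rates average to the marginal false discovery rate (mFdr) of the model when the normal reference is exact, as it is for an orthonormal design. We remove that assumption. Suppose that the noise features are Gaussian and independent of the outcome and of the remaining features, and that the lasso is tuned so that $\sqrt n\lambda/\hat\sigma=t$. Setting aside interpolating fits, each noise feature is then selected with probability at most $2\Phi(-t)$, and the average local rate is an upper bound on the mFdr. This holds for every $n$ and $p$, for every correlation matrix, and with no model for the outcome. Independent features attain the bound. The proof rests on an exact finite-sample law for the scores of the noise features. A leave-one-out statistic extends the guarantee to all tail regions. We also prove Breheny's conjecture that uncorrelated noise features are the worst case in a fixed design, and we bound the realized number of false selections at a fixed $\lambda$ in linear, logistic and Cox regression.
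\end{abstract}

\section{Introduction}

When the lasso is applied to thousands of candidate features, some of those it selects are there by chance. The \textit{marginal false discovery rate} of \citet{Breheny2019} measures how many, and the \textit{local} rates of \citet{Miller2018} apportion that number among the selected features. Both are easy to compute because they treat the statistic of a noise feature as standard normal. Real features are correlated, and then the statistic is not standard normal. Simulations have consistently suggested that the error is on the safe side. In this paper we prove that it is, for Gaussian noise features and without asymptotics.

As an illustration, consider the ``Assumptions Violated'' scenario of \citet{Miller2018}. It has 200 observations, 60 features related to the outcome, and 540 noise features with correlations $0.8^{|j-k|}$. Their theorem does not apply here. Take the noise features to be Gaussian with unit variance, and tune the lasso so that $\sqrt n\lambda/\hat\sigma=3$. Theorem~\ref{Thm:main} below shows that on average at most $1080\,\Phi(-3)\approx1.46$ noise features are selected. The bound stays the same if we change the correlation matrix, the sample size, the 60 other features or the distribution of the outcome.

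Section~\ref{Sec:back} defines the error rates and reviews what is known about them. Section~\ref{Sec:results} states our results, first for linear regression and then for logistic and Cox models. Section~\ref{Sec:examples} gives two examples that mark the limits of the main theorem, and Section~\ref{Sec:disc} discusses what remains open. All proofs are in the appendix.

\section{Background}
\label{Sec:back}

\subsection{Noise features, mFdr, and mfdr}

Let $\y$ be the outcome and $\X$ the $n\times p$ matrix of features. The lasso estimate $\bbh$ minimizes $\frac1{2n}\norm{\y-\X\bb}^2+\lambda\norm{\bb}_1$, where $\norm\cdot$ is the Euclidean norm. Write $\cM$ for its support, $\rr=\y-\X\bbh$ for the residual and $\rr_j=\rr+\x_j\hat\beta_j$ for the partial residual. By the Karush--Kuhn--Tucker (KKT) conditions, the statistic
\begin{equation}\label{eq:z}
z_j=\frac{\x_j^T\rr_j}{\sigma\sqrt n}
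\end{equation}
exceeds $\sqrt n\lambda/\sigma$ in absolute value exactly when $j\in\cM$. Here $\sigma$ is the error standard deviation or an estimate of it.

Partition the features into a set $\cN$ of $q\ge1$ noise features and its complement $\cA$, and put $\pi_0=q/p$. The set $\cA$ holds both the causal features and the features correlated with them. The marginal false discovery rate of a random set $\cM$ is $\mFdr(\cM)=\EX|\cM\cap\cN|/\EX|\cM|$.

Let $J$ be a uniformly chosen feature, independent of the data, and let $\phi$ and $\Phi$ be the standard normal density and distribution function. Suppose that $z_J$ has a positive density $f$ on a region $\cZ$. Following \citet{Efron2001}, the local rate there is $\mfdr(z)=\pi_0\phi(z)/f(z)$. Then
\begin{equation}\label{eq:two}
\EX\{\mfdr(z_J)\mid z_J\in\cZ\}=\frac{\pi_0\int_\cZ\phi}{\Pr(z_J\in\cZ)},\qquad
\mFdr(\{j:z_j\in\cZ\})=\frac{\pi_0\Pr(z_J\in\cZ\mid J\in\cN)}{\Pr(z_J\in\cZ)}.
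\end{equation}
Whenever mfdr appears below, it is computed from the density of the statistic in question, and that density is understood to exist and be positive on the region considered. Our probability bounds do not need this.

Theorem 1 of \citet{Miller2018} says that the two quantities in \eqref{eq:two} agree for the selection region, under the hypothesis that the null density of $z_J$ is $\phi$. The difficulty is to compare them without that hypothesis.

\subsection{Existing results}

\citet{Breheny2019} proved that $\EX|\cM\cap\cN|=2q\Phi(-\sqrt n\lambda/\sigma)$ for orthonormal designs, and proved asymptotic normality of $z_j$ for uncorrelated noise features with $p$ fixed. From the case of two features he conjectured that correlation can only reduce the expected number of false selections. \citet{Miller2019} extended the fixed-$p$ theory to likelihood models under a vanishing correlation condition. Both papers leave the case of growing $p$ open.

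The closest work to ours is \citet{Drysdale2019}, who proposed the tuning rule and the leave-one-out statistic that we use. Their analysis treats the features as independent. They state the bound $2p\Phi(-t)$, and that it becomes more conservative under correlation, subject to the hypothesis that the leave-one-out statistic has conservative tails. Theorem~\ref{Thm:main}(b) proves that hypothesis for correlated Gaussian noise features.

Another line of work lets $n$ and $p$ grow proportionally in a Gaussian linear model. For independent features it gives limits for false discovery proportions \citep{Bayati2012,Su2017} and, recently, for local false discovery rates \citep{Hidmi2026}. For well-conditioned covariance matrices, \citet{Celentano2023} show that the lasso behaves approximately like a lasso in a fixed-design model. Theorem~\ref{Thm:law} shows that, for the noise features, a correspondence of this kind is exact in finite samples. It requires neither a linear model nor conditions on eigenvalues or sparsity.

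\section{Validity of mFdr and mfdr}
\label{Sec:results}

Except in Section~\ref{Sec:fixed}, we make a single assumption.
\begin{quote}
\textbf{(N)} The matrix $\X_\cN$ is independent of $(\y,\X_\cA)$. Its rows are independent $N(0,\Sigma)$ vectors, where $\Sigma$ is an arbitrary, possibly singular, correlation matrix.
\end{quote}
Nothing is assumed about the distribution of $(\y,\X_\cA)$, and none of the procedures uses $\Sigma$ or $\cN$.

\subsection{Linear regression}
\label{Sec:linear}

The rates in Section~\ref{Sec:back} depend on $\lambda$ through the threshold $\sqrt n\lambda/\hat\sigma$, so we index the lasso path by this threshold. Fix $t>0$ and let $\bbh$ minimize
\begin{equation}\label{eq:sqrt}
\norm{\y-\X\bb}+t\norm{\bb}_1 .
\end{equation}
This is the square-root, or scaled, lasso \citep{Belloni2011,Sun2012}. If $\rr\ne0$, the KKT conditions show that $\bbh$ is an ordinary lasso solution with $\sqrt n\lambda/\hat\sigma=t$, where $\hat\sigma^2=\norm\rr^2/n$. We use this $\hat\sigma$ in \eqref{eq:z}.

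Let $\cE$ be the event that no minimizer of \eqref{eq:sqrt} has zero residual. On $\cE$, convexity forces all minimizers to share the unit residual $\uh=\rr/\norm\rr$, and $\bbh$ may be any of them. Off $\cE$ the data are interpolated and \eqref{eq:z} is undefined. In that case we report no selections, so that $\cM=\emptyset$ and $z_j=0$. An intercept or other unpenalized covariates from $\cA$ can be included by projecting them out, which preserves (N) in a lower dimension.

We also need the leave-one-out statistic
\[
\tilde z_j=\x_j^T\uh^{(-j)},
\]
where $\uh^{(-j)}$ is the unit residual from solving \eqref{eq:sqrt} without feature $j$. We set $\tilde z_j=0$ if that fit interpolates. On $\cE$ we have $\tilde z_j=z_j$ for every $j\notin\cM$, so only the selected features require a second fit.

\begin{theorem}\label{Thm:main}
Assume (N). The following hold for all $n$, $p$, $\Sigma$ and $t>0$.
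\begin{enumerate}
\item[(a)] For every $j\in\cN$, $\Pr(j\in\cM)\le2\Phi(-t)$. Consequently $\EX|\cM\cap\cN|\le2q\Phi(-t)$ and
\[
\mFdr(\cM)\le\EX\{\mfdr(z_J)\mid J\in\cM\}.
\]
\item[(b)] For every $j\in\cN$ and $c>0$, both $\Pr(\tilde z_j\ge c)$ and $\Pr(\tilde z_j\le-c)$ are at most $\Phi(-c)$. Consequently, for every $\cZ=(-\infty,-c_1]\cup[c_2,\infty)$ with $c_1,c_2>0$,
\[
\mFdr(\{j:\tilde z_j\in\cZ\})\le\EX\{\mfdr(\tilde z_J)\mid\tilde z_J\in\cZ\}.
\]
\item[(c)] If $\Sigma=I$ and $\y$ is almost surely outside the column space of $\X$, all of these are equalities.
\end{enumerate}
\end{theorem}

Part (a) replaces the hypothesis of a normal null by an inequality in the conservative direction, and part (c) shows that the inequality cannot be improved. Part (b) is what feature-specific inference needs. If mfdr decreases away from zero, then the rule $\mfdr(\tilde z_j)\le\alpha$ selects a tail region, and its mFdr is at most $\alpha$. Part (b) also says that $2\Phi(-|\tilde z_j|)$ is a valid $p$-value for a noise feature. These $p$-values can therefore be used in the procedure of \citet{BY2001}.

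Theorem~\ref{Thm:main} follows from a description of the joint law of the noise scores. Write $\X_\cN=\W\Sigma^{1/2}$, where $\W$ is an $n\times q$ standard Gaussian matrix independent of $(\y,\X_\cA)$. Let $a_j$, $j\in\cN$, be the columns of $\Sigma^{1/2}$. These are unit vectors, and $\x_j^T\uh=a_j^T\W^T\uh$.

\begin{theorem}\label{Thm:law}
Assume (N), let $\cJ\subseteq\cN$, and solve \eqref{eq:sqrt} using the features in $\cA\cup\cJ$. Let $P_K$ be the Euclidean projection onto $K=\{v\in\R^q:|a_j^Tv|\le t\text{ for all }j\in\cJ\}$, and let $g\sim N(0,I_q)$. Then for every Borel set $B\subseteq\R^q$,
\[
\Pr(\cE,\ \W^T\uh\in B\mid\y,\X_\cA)\le\Pr\{P_K(g)\in B\}.
\]
In particular, if $\Pr(\cE)=1$, then $\W^T\uh$ has exactly the law of $P_K(g)$ and is independent of $(\y,\X_\cA)$.
\end{theorem}

The vector $P_K(g)$ is the residual of a lasso with Gram matrix $\Sigma$ fitted to pure noise of known variance. Thus the sample size, the outcome and the other features affect the law of the noise scores only through the possibility of interpolation.

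\subsection{Fixed designs}
\label{Sec:fixed}

We next return to a fixed $\lambda$ and a known $\sigma$. In a fixed design, the counterpart of (N) is that the noise features are orthogonal to the others. This is the setting of the conjecture of \citet{Breheny2019}. Let $\rr^{(-j)}$ be the lasso residual computed without feature $j$, and put $\tilde z_j=\x_j^T\rr^{(-j)}/(\sigma\sqrt n)$.

\begin{theorem}\label{Thm:fixed}
Let $\X$ be fixed, with $\X_\cN^T\X_\cA=0$ and $\norm{\x_j}^2=n$ for $j\in\cN$. Let $\y=\X_\cA\bb_\cA+\bep$ with $\bep\sim N(0,\sigma^2I)$, and let $\lambda>0$.
\begin{enumerate}
\item[(a)] Parts (a) and (b) of Theorem~\ref{Thm:main} hold for the lasso with $t=\sqrt n\lambda/\sigma$.
\item[(b)] If $\X_\cN$ has full column rank and $j\in\cN$ is not orthogonal to all the other noise features, then $\Pr(z_j>c)/\Phi(-c)\to\infty$ as $c\to\infty$.
\end{enumerate}
\end{theorem}

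Part (a) proves the conjecture for any number of features. Part (b) corrects the explanation given for it by \citet{Breheny2019} and \citet{Miller2018}, namely that correlation makes the tails of $z_j$ thinner than normal. The statistic $z_j$ is conservative at the selection threshold, but far beyond the threshold it is anti-conservative. This is our reason for using $\tilde z_j$ to assess individual selected features.

\subsection{GLM and Cox models}
\label{Sec:glm}

Let $\ell(\be)\ge0$ be a convex loss, determined by $\y$, whose gradient in the linear predictor $\be$ is $M$-Lipschitz. This covers linear regression with $M=1$, logistic regression with $M=1/4$, and the Cox partial likelihood with $M=n$. Profiling out unpenalized covariates preserves these properties. For a fixed $\lambda>0$, let $\bbh$ minimize $n^{-1}\ell(\X\bb)+\lambda\norm\bb_1$, and put
\[
\rr=-\nabla\ell(\X\bbh),\qquad\hat t=\frac{n\lambda}{\norm\rr},\qquad\kappa=\frac{M\ell(\mathbf 0)}{(n\lambda)^2}.
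\]
In the three models, $\rr$ is the vector of ordinary, response and martingale residuals respectively. Let $V$ be the number of noise features selected. If the minimizer is not unique, $V$ is the smallest such number.

\begin{theorem}\label{Thm:glm}
Assume (N), and let $0<\eps\le1/2$ and $0<\delta<1$. Conditionally on $(\y,\X_\cA)$, with probability at least $1-\delta$,
\[
V\le\frac{2q\,\Phi\{-(1-\eps)\hat t\}}{(1-\eps)^2}+\frac{c_0}{\eps^2}\log\frac{(n+p)(1+\kappa)}{\delta},
\]
where $c_0$ is a universal constant.
\end{theorem}

To interpret the bound, let $n+p\to\infty$ with $\kappa$ at most polynomial in $n+p$. Take $\delta=1/(n+p)$, and let $\eps\log(n+p)\to0$ slowly. For models with $|\cM|\gg\log^3(n+p)$, we then have with high probability
\[
\frac V{|\cM|}\le\{1+o(1)\}\frac{2p\Phi(-\hat t)}{|\cM|}+o(1).
\]
So the plug-in estimate bounds the realized proportion of false selections, and not only its average. The model need not be correctly specified. Replacing $\delta$ by $\delta/d$ makes the bound simultaneous over a fixed grid of $d$ values of $\lambda$, so it also covers a value chosen from that grid by cross validation.

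In linear regression, the variance estimate $\norm\rr^2/(n-|\cM|)$ of \citet{Breheny2019} only makes the estimate larger. For the other models, $\norm\rr^2$ takes the place of the model-based variance in \citet{Miller2019}.

\section{Examples}
\label{Sec:examples}

\subsection{Tail regions cannot be replaced by arbitrary regions}

Let $\x_1$ and $\x_2$ be independent noise features, let $\x_3=(\x_1+\x_2)/\sqrt2$, and let these be the only noise features. Suppose that $\y$ is almost surely outside the column space of $\X$. By Theorem~\ref{Thm:law}, $\tilde z_3$ is distributed as $(\bar g_1+\bar g_2)/\sqrt2$, where $\bar g_1$ and $\bar g_2$ are independent standard normals clipped to $[-t,t]$. This law has an atom of mass $\Phi(-t)^2$ at $\sqrt2\,t$. A short interval around that point has more null probability than $\phi$ assigns to it. Theorem~\ref{Thm:main}(b) therefore does not extend to arbitrary sets $\cZ$.

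\subsection{The exact bound depends on the tuning rule}

Let $p=q=1$, and fix $\lambda$ and $\y\neq0$. The feature is selected with probability $2\Phi(-n\lambda/\norm\y)$. We always have $\norm\rr\le\norm\y$, with strict inequality when the feature is selected. Hence $\EX\{2\Phi(-\hat t)\}<\EX V$. The direct analogue of Theorem~\ref{Thm:main}(a) at a fixed $\lambda$ is therefore false, and some error term is needed in Theorem~\ref{Thm:glm}.

\section{Discussion}
\label{Sec:disc}

For Gaussian noise features and a lasso tuned by its standardized threshold, the effect of correlation on the mFdr is now settled: independence is the worst case at every sample size. In practice, our results suggest reporting the threshold $t$ along with a model, and computing the local rates of selected features from $\tilde z_j$.

The results have limitations. The exact law uses Gaussian noise features scaled to unit population variance, and does not cover standardization by sample variances. As in \citet{Miller2018}, mfdr is defined from the true density $f$, and we do not analyze its estimation. Features correlated with causal ones are not counted as false discoveries. Finally, the logarithmic term makes Theorem~\ref{Thm:glm} uninformative for very small models. We do not know whether it can be removed in expectation at the cost of a factor $1+o(1)$, nor whether our results extend to nonconvex penalties.

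\section{Appendix}

We write vectors in plain type. Throughout, $g$ is a standard Gaussian vector of the appropriate dimension, and $\phi_d$ is the standard Gaussian density on $\R^d$. We use basic convex duality \citep{Rockafellar1970} and the area formula \citep{Evans1992}. The latter says that $\int\psi\,|\det\nabla T|=\int\sum_{T(\eta)=z}\psi(\eta)\dd z$ for a locally Lipschitz map $T$ from an open subset of $\R^d$ to $\R^d$ and a Borel function $\psi\ge0$.

Several ideas have precedents. \citet{Bellec2017} applied Gaussian isoperimetry to the Lipschitz fit of a convex estimator. Lemma~\ref{Lem:tube} is a tube calculation in the spirit of the Gaussian kinematic formula of \citet{Taylor2006}. Lemma~\ref{Lem:roots} is a Kac--Rice calculation, a method used for regression by \citet{Taylor2016} and \citet{Asgari2025}. The first step of Lemma~\ref{Lem:conc} is a Steiner formula of the kind used by \citet{McCoy2014}.

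\subsection{Preliminary lemmas}

\begin{lemma}\label{Lem:iso}
Let $K=-K$ be a nonempty closed convex set and $a$ a unit vector. Then $\Pr\{a^TP_K(g)\ge c\}\le\Phi(-c)$ for all $c>0$.
\end{lemma}

\begin{proof}
The function $v\mapsto a^TP_K(v)$ is odd, so the set where it is nonpositive has Gaussian measure at least $1/2$. By the Gaussian isoperimetric inequality \citep[Chapter 10]{BLM2013}, the open $c$-neighborhood of such a set has measure at least $\Phi(c)$. The function is $1$-Lipschitz, so it is less than $c$ on this neighborhood.
\end{proof}

In the next two lemmas, $L:\R^n\to\R$ is convex and bounded below, and its gradient is $M$-Lipschitz. Put $u=u(\eta)=-\nabla L(\eta)$ and $\bar u=u/\norm u$. The Hessian $D=D(\eta)$ exists almost everywhere and satisfies $0\preceq D\preceq MI$. The function $\Psi(u)=\sup_\eta\{-u^T\eta-L(\eta)\}$ is closed, $1/M$-strongly convex and finite at $0$. Moreover, $u=u(\eta)$ if and only if $-\eta\in\partial\Psi(u)$. In particular, $u_0=u(0)$ minimizes $\Psi$.

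Let $\Gamma(h_1,\dots,h_k)=\det(h_i^TDh_l)_{i,l}\ge0$. On the open set $\Omega=\{\eta:\eta^Tu(\eta)>0\}$, take an orthonormal basis $e_1,\dots,e_{n-1}$ of $u^\perp$ and define
\[
G_m(\eta)=\sum_{i_1<\dots<i_m}\Gamma(\eta,e_{i_1},\dots,e_{i_m}),
\]
so that $G_m=0$ for $m\ge n$. If $Z_1,\dots,Z_m$ are independent standard Gaussian vectors in $u^\perp$, multilinearity gives
\begin{equation}\label{eq:gram}
\EX\,\Gamma(\eta,Z_1,\dots,Z_m)=m!\,G_m(\eta).
\end{equation}
For $\tau>0$, put $b=\eta^Tu/\tau$ and
\[
w_m(\eta;\tau)=\frac{\phi_n(\eta/b)}{b^n\,\eta^Tu}\Big(\frac b{\norm u}\Big)^mG_m(\eta).
\]
Finally, for real $\tau$ let $H_m(\tau)=\int_0^\infty x^m\phi(x+\tau)\dd x$.

\begin{lemma}\label{Lem:tube}
For all $m\ge0$ and $\tau,\alpha>0$,
\[
m!\int_{\Omega\cap\{\norm u\le\alpha\}}w_m(\eta;\tau)\dd\eta\le H_m(\tau/\alpha).
\]
\end{lemma}

\begin{proof}
If $u_0=0$, then $\Omega$ is empty by monotonicity of $\nabla L$. So suppose that $u_0\ne0$. For $s\ge0$, consider the locally Lipschitz map $T(\eta)=\eta/b-s\bar u$ on $\Omega$.

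\textit{The Jacobian of $T$.} Let $Q=[e_1,\dots,e_{n-1}]$, $c=\eta^Tu$ and $s'=sb/\norm u$. Differentiation gives $b\nabla T=I-\eta(u-D\eta)^T/c+s'QQ^TD$. In the basis $\eta,e_1,\dots,e_{n-1}$, this map has the matrix
\[
\begin{pmatrix}\eta^TD\eta/c&\eta^TDQ/c\\ s'Q^TD\eta&I+s'Q^TDQ\end{pmatrix},
\]
whose determinant is $c^{-1}\sum_m(s')^mG_m\ge0$. Since $\bar u^T\eta/b=\tau/\norm u$, it follows that
\begin{equation}\label{eq:jac}
\phi_n(T)\,|\det\nabla T|=e^{s\tau/\norm u-s^2/2}\sum_ms^mw_m.
\end{equation}

\textit{The image of $T$.} For $z\in\R^n$, consider the convex problem
\[
\text{minimize }\Psi(u)\quad\text{subject to}\quad z^Tu+s\norm u\le\tau.
\]
It has a unique solution. A Lagrange multiplier exists because $u=0$ is strictly feasible.

If $T(\eta)=z$, then $u(\eta)$ meets the constraint with equality and $-b(z+s\bar u)\in\partial\Psi(u(\eta))$. So $u(\eta)$ is the solution and $b$ is a multiplier. Conversely, suppose that $b>0$ is a multiplier for the solution $u$. The constraint is then active, so $u\ne0$. The point $\eta=b(z+s\bar u)$ satisfies $u(\eta)=u$, $\eta^Tu=b\tau$ and $T(\eta)=z$.

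Hence $T^{-1}(z)$ is empty when $u_0$ is strictly feasible. When $u_0$ is infeasible, all multipliers are positive and they form an interval, so $T^{-1}(z)$ is nonempty and convex. By the area formula, $T^{-1}(z)$ is countable for almost every $z$. Thus, up to a null set, $T$ covers the half-space $\{z:z^Tu_0+s\norm{u_0}>\tau\}$ exactly once and covers nothing else.

\textit{Comparing coefficients.} Integrating \eqref{eq:jac} with the area formula gives
\[
\sum_ms^m\int_\Omega w_m\,e^{s\tau/\norm u}\dd\eta=e^{s^2/2}\Phi(s-\tau/\norm{u_0})=\int_{\tau/\norm{u_0}}^\infty e^{sx}\phi(x)\dd x.
\]
Suppose first that $\norm u\le\alpha$ everywhere, and multiply by $e^{-s\tau/\alpha}$. Both sides become power series in $s$ with nonnegative coefficients, convergent for all $s\ge0$, so their coefficients agree. The coefficient of $s^m$ is at least $\int_\Omega w_m$ on the left. On the right it is at most $H_m(\tau/\alpha)/m!$. This proves the lemma in this case.

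In general, replace $L$ by $L_\alpha(\eta)=\max_{\norm u\le\alpha}\{-u^T\eta-\Psi(u)\}$. This function satisfies our assumptions, and its gradient has norm at most $\alpha$. Its gradient equals that of $L$ on the open set $\{\norm{u(\eta)}<\alpha\}$, which gives the bound for the integral over that set. Apply this with $\alpha'>\alpha$ and let $\alpha'\downarrow\alpha$.
\end{proof}

Now let $N$ be an $n\times k$ standard Gaussian matrix with $k\geq1$, and let $C\subseteq\R^k\setminus\{0\}$ be an open cone. For $\nu\in\R^k$, call $\theta\in C$ a \textit{root} if $N^Tu(N\theta)=\nu$ and $\nu^T\theta>0$. Every root minimizes the convex function $L(N\theta)+\nu^T\theta$. By strict convexity of $\Psi$, all roots give the same $u=u(N\theta)$.

\begin{lemma}\label{Lem:roots}
Fix $\alpha>0$, $\Lambda\ge0$ and $R\ge1$. For almost every $\nu$, the following hold.
\begin{enumerate}
\item[(a)] If $\norm{\nabla L}\le1$ everywhere, the probability that there is a root with $\norm u=1$ is at most $\Pr(g-\nu\in C)$.
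\item[(b)] The probability that there is a root with $\norm u\le\alpha$, $\norm\nu\le R\norm u$ and $M\norm\theta\le\Lambda\norm u$ is at most $(1+3\Lambda R^3)\Pr(\alpha g-\nu\in C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=k-1$. Let $\chi$ be the indicator of $\nu^T\theta>0$ and of the restrictions in (a) or (b), and let $\#(\nu)$ count the roots that satisfy them. Apply the area formula to $\theta\mapsto N^Tu(N\theta)$ and take expectations. For any Borel $\psi\ge0$, this gives
\begin{equation}\label{eq:KR}
\int\psi(\nu)\,\EX\#(\nu)\dd\nu=\int_C\EX\big\{\psi(N^Tu)\,\chi\,\det(N^TDN)\big\}\dd\theta,
\end{equation}
where $u$ and $D$ are evaluated at $\eta=N\theta$. For each $\theta\ne0$, $\eta$ has a density, so $D$ exists almost surely.

Write $\theta=b\omega$ with $\norm\omega=1$, so that $\mathrm d\theta=b^m\dd b\dd\omega$. Then $\eta$ has density $b^{-n}\phi_n(\eta/b)$, and it is independent of the restriction $Z$ of $N$ to $\omega^\perp$. We have
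\[
N^Tu=\tau\omega+\norm u\zeta,\qquad\tau=\eta^Tu/b,\qquad\zeta=Z^T\bar u.
\]
Given $\eta$, the vector $\zeta$ is standard Gaussian in $\omega^\perp$, and $Z=\bar u\zeta^T+Z'$. The columns of $Z'$ are independent standard Gaussian vectors in $u^\perp$, independent of $\zeta$.

Rotate $\omega^\perp$ so that $\zeta$ points along the first axis. Then
\[
\det(N^TDN)=b^{-2}\,\Gamma(\eta,\norm\zeta\bar u+Z_1',Z_2',\dots,Z_m').
\]
This is a quadratic form in its second argument, and the cross term has mean zero. Fischer's inequality gives $\Gamma(\eta,\bar u,Z_2',\dots)\le(\bar u^TD\bar u)\,\Gamma(\eta,Z_2',\dots)$. By \eqref{eq:gram}, therefore,
\[
\EX\{\det(N^TDN)\mid\eta,\zeta\}\le b^{-2}\big\{m!\,G_m+\norm\zeta^2(\bar u^TD\bar u)(m-1)!\,G_{m-1}\big\}.
\]
Here and below, the second term is absent when $m=0$.

For fixed $\omega$ and $\eta\in\Omega$, change variables in \eqref{eq:KR} from $(b,\zeta)$ to $\nu=\tau\omega+\norm u\zeta$. We have $\mathrm db\dd\zeta=(b/\tau)\norm u^{-m}\dd\nu$. Write $\nu_\perp=\nu-\tau\omega$, where $\tau=\nu^T\omega$. Since $\psi$ is arbitrary, for almost every $\nu$ we obtain
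\begin{equation}\label{eq:count}
\EX\#(\nu)\le\int\!\!\int_\Omega\chi\,\phi_m\Big(\frac{\nu_\perp}{\norm u}\Big)\Big\{m!\,w_m+\frac{\norm{\nu_\perp}^2}{\norm u^2}\,\frac{b\,\bar u^TD\bar u}{\norm u}\,(m-1)!\,w_{m-1}\Big\}\dd\eta\dd\omega,
\end{equation}
where $\omega$ runs over the unit vectors of $C$ with $\tau>0$. On the other hand, polar coordinates give
\begin{equation}\label{eq:polar}
\Pr(\alpha g-\nu\in C)=\int\phi_m(\nu_\perp/\alpha)\,H_m(\tau/\alpha)\dd\omega,
\end{equation}
where $\omega$ runs over all unit vectors of $C$.

In case (a), $\norm u^2$ attains its maximum on the set $\{\norm u=1\}$. Its gradient $-2Du$ therefore vanishes almost everywhere on that set, and the second term in \eqref{eq:count} is zero. Lemma~\ref{Lem:tube} and \eqref{eq:polar} with $\alpha=1$ give the result.

In case (b), we may assume $\norm\nu\le R\alpha$, since otherwise there is no such root. We have $\phi_m(\nu_\perp/\norm u)\le\phi_m(\nu_\perp/\alpha)$. By Lemma~\ref{Lem:tube}, the inner integral in \eqref{eq:count} is at most
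\[
\phi_m(\nu_\perp/\alpha)\{H_m(\tau/\alpha)+\Lambda R^2H_{m-1}(\tau/\alpha)\}.
\]
For $m\ge1$ and $y\ge0$, integration by parts gives $mH_{m-1}(y)=H_{m+1}(y)+yH_m(y)$. The ratio $H_{m+1}(y)/H_m(y)$ is the mean of the density proportional to $x^me^{-x^2/2-yx}$ on $x>0$. This mean decreases in $y$ and is at most $\sqrt{m+1}$ at $y=0$. Hence $H_{m-1}(y)\le(y+2)H_m(y)$. Since $\tau/\alpha\le R$, comparison with \eqref{eq:polar} gives the result.
\end{proof}

\subsection{Decomposition by sign pattern}
\label{Sec:patterns}

Condition on $(y,X_\cA)$. For a loss $\ell$ as in Section~\ref{Sec:glm} and a penalty level $t_0>0$, put
\[
L(\eta)=\min_{\beta_\cA}\{\ell(\eta+X_\cA\beta_\cA)+t_0\norm{\beta_\cA}_1\}.
\]
Its conjugate is that of $\ell$ restricted to a polyhedron. So $L$ satisfies the assumptions above, and $\nabla L$ equals $\nabla\ell$ at the inner minimizer. The noise coefficients minimize
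\begin{equation}\label{eq:P}
L(W\theta)+\sum_{j\in\cJ}t_j|\beta_j|,\qquad\theta=\sum_{j\in\cJ}\beta_ja_j,
\end{equation}
with all $t_j=t_0$.

For now, let the $a_j$ be linearly independent unit vectors, let the $t_j>0$ be arbitrary, and put $K=\{v:|a_j^Tv|\le t_j,\ j\in\cJ\}$. To a pattern $\xi\in\{-1,0,1\}^\cJ$ with support $S$, we attach
\[
U=\operatorname{span}\{a_j:j\in S\},\quad C_\xi=\Big\{\sum_{j\in S}c_j\xi_ja_j:c_j>0\Big\},\quad K_\xi=\{v\in K:a_j^Tv=\xi_jt_j,\ j\in S\}.
\]
Let $\nu\in U$ be the vector with $a_j^T\nu=\xi_jt_j$ for $j\in S$, so that $K_\xi\subseteq\nu+U^\perp$.

The cells $K_\xi+C_\xi$ partition $\R^q$, and $P_K(v+h)=v$ for $v\in K_\xi$ and $h\in C_\xi$. We say that a point has pattern $\xi$ if it lies in the corresponding cell. Since $P_Ug$ and $P_{U^\perp}g$ are independent, for $\alpha>0$ we have
\begin{equation}\label{eq:FD}
\Pr\{\alpha g\text{ has pattern }\xi,\ P_K(\alpha g)\in B\}=\Pr(\alpha P_Ug-\nu\in C_\xi)\,\Pr(\nu+\alpha P_{U^\perp}g\in K_\xi\cap B).
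\end{equation}

The random problem \eqref{eq:P} factors in the same way. Suppose that a minimizer has sign pattern $\xi\ne0$. The KKT conditions say that $\theta\in C_\xi$ and $W^Tu\in K_\xi$, where $u=u(W\theta)$. Also $\nu^T\theta=\sum_jt_j|\beta_j|>0$. So $\theta$ is a root for the restriction $N$ of $W$ to $U$. The existence of a root, and its vector $u$, depend only on $N$. The restriction of $W$ to $U^\perp$ is independent of $N$. Hence, given $N$ and the existence of a root,
\begin{equation}\label{eq:tangent}
W^Tu\quad\text{is distributed as}\quad\nu+\norm uP_{U^\perp}g.
\end{equation}
For $\xi=0$, \eqref{eq:tangent} holds with $u=u_0$, $\nu=0$ and $U=\{0\}$.

The vector $\nu$ is an invertible linear function of $(t_j)_{j\in S}$. Therefore, for almost every choice of the $t_j$, Lemma~\ref{Lem:roots} applies to all patterns at once, and to any given countable family of losses and constants. We call such $(a_j,t_j)$ \textit{generic}. Any family of at most $q$ unit vectors in $\R^q$, with all $t_j=t_0$, is a limit of generic families with $t_j\ge t_0$.

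\subsection{Proof of Theorem~\ref{Thm:law}}

\begin{proof}
First let the noise features be $Wa_j$ with penalties $t_j$, where $(a_j,t_j)$ is generic. For a positive integer $M$, take $t_0=t$ and
\[
\ell(\eta)=\max_{\norm u\le1}\Big\{(y-\eta)^Tu-\frac{\norm u^2}{2M}\Big\}.
\]
This loss is nonnegative and convex, and its gradient is $M$-Lipschitz with norm at most one. It equals $\norm{y-\eta}-1/(2M)$ when $\norm{y-\eta}\ge1/M$.

A minimizer of the square-root lasso with $\norm r>1/M$ is thus a local, and hence a global, minimizer for the loss $\ell$. Its noise coefficients solve \eqref{eq:P}, with $u=\hat u$ of norm one. By Lemma~\ref{Lem:roots}(a) and \eqref{eq:tangent}, the probability that such a minimizer exists with pattern $\xi$ and $W^T\hat u\in B$ is at most \eqref{eq:FD} with $\alpha=1$. Summing over $\xi$ and letting $M\to\infty$ gives the inequality in the generic case.

For the original problem, take a sequence of generic families, indexed by $i$, that converges to it. Fix $W$ for which $\cE$ occurs. The penalty keeps the minimizers of the perturbed problems bounded, and each of their limit points minimizes the original problem. Hence $\cE^{(i)}$ occurs for all large $i$, and $\hat u^{(i)}\to\hat u$. The same argument gives $P_{K^{(i)}}(g)\to P_K(g)$, because these vectors are lasso residuals. By Fatou's lemma,
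\[
\EX\{\psi(W^T\hat u)\mathbf 1_\cE\}\le\EX\,\psi(P_K(g))
\]
for every bounded continuous $\psi\ge0$. The inequality for Borel sets follows by regularity of finite measures. If $\Pr(\cE)=1$, both sides of that inequality are probability measures, so they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:main}}

\begin{proof}
If $j\in\cM\cap\cN$, then $\cE$ occurs and the KKT conditions give $|a_j^TW^T\hat u|=t$. By Theorem~\ref{Thm:law} with $\cJ=\cN$ and Lemma~\ref{Lem:iso}, this has probability at most $2\Phi(-t)$. The same two results with $\cJ=\cN\setminus\{j\}$ give the tail bounds for $\tilde z_j$. The statements about mfdr follow from \eqref{eq:two}, since $\cM=\{j:|z_j|>t\}$.

Under the conditions of (c), no fit interpolates, and $x_j$ is independent of the unit vector $\hat u^{(-j)}$. So $\tilde z_j\sim N(0,1)$. If $j\notin\cM$, then $|\tilde z_j|=|z_j|\le t$. Hence $\Pr(j\in\cM)\ge2\Phi(-t)$, and equality holds throughout.
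\end{proof}

\subsection{Proof of Theorem~\ref{Thm:fixed}}

\begin{proof}
Since $X_\cN^TX_\cA=0$, the objective separates, and $\hat\beta_\cN$ is a lasso fit of $\epsilon$ on $X_\cN$. The residual of that fit is the projection of $\epsilon$ onto $\{v:\norm{X_\cN^Tv}_\infty\le n\lambda\}$. Hence for $j\in\cN$,
\[
\frac{x_j^Tr}{\sigma\sqrt n}=a^TP_K(\epsilon/\sigma),\qquad a=\frac{x_j}{\sqrt n},
\]
where $K$ is a symmetric polyhedron. This quantity has absolute value $t$ when $j$ is selected. The statistic $\tilde z_j$ has the same form, with the $j$th constraint removed from $K$. Lemma~\ref{Lem:iso} and \eqref{eq:two} prove (a).

For (b), let $\hat\Sigma=X_\cN^TX_\cN/n$. The KKT conditions give $\hat\beta_\cN=\hat\Sigma^{-1}(X_\cN^T\epsilon/n-\lambda\gamma)$ and $z_j=\sqrt n\hat\beta_j/\sigma+t\gamma_j$, where $\norm\gamma_\infty\le1$. So $z_j$ differs by a bounded amount from a centered normal variable with variance $(\hat\Sigma^{-1})_{jj}$. This variance exceeds one when $x_j$ is not orthogonal to the other noise features, which proves (b).
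\end{proof}

\subsection{Proof of Theorem~\ref{Thm:glm}}

Put $\rho=1-\eps$ and $\mu(t)=2q\Phi(-\rho t)/\rho^2$. We first bound the number of selections in the Gaussian model of Section~\ref{Sec:patterns}, taking $\cJ=\cN$.

\begin{lemma}\label{Lem:conc}
Suppose that all $t_j\ge t>0$, and let $k$ be the number of nonzero entries in the pattern of $g$. Then $\Pr\{k>\mu(t)+2x/\eps^2\}\le e^{-x}$ for all $x>0$.
\end{lemma}

\begin{proof}
Write $v=P_K(g)$ and $h=g-v$, and note that $v^Th\ge0$. For $s>0$, the map $g\mapsto v+e^{-s}h$ is a bijection of each cell with Jacobian $e^{-sk}$. Therefore
\begin{equation}\label{eq:steiner}
\EX e^{sk}=\EX\exp\big\{(1-e^{-s})v^Th+\tfrac12(1-e^{-2s})\norm h^2\big\}\le\EX e^{s\,g^Th}.
\end{equation}

Let $h_\rho=g-P_{\rho K}(g)$, and let $\varsigma$ be the support function of $K$. The vector $h_\rho$ maximizes the $1$-strongly concave function $g^T\theta-\rho\,\varsigma(\theta)-\norm\theta^2/2$, and the maximum is $\norm{h_\rho}^2/2$. The same holds for $h$ with $1$ in place of $\rho$. Evaluating each function at the other's maximizer gives
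\[
\eps\,v^Th+\tfrac12\norm{h_\rho-h}^2\le\tfrac12\big(\norm{h_\rho}^2-\norm h^2\big)\le\frac\eps\rho(g-h_\rho)^Th_\rho .
\]
Define $Y=\norm h^2+(\norm{h_\rho}^2-\norm h^2)/(2\eps)$. Since $\norm h\le\norm{h_\rho}$,
\begin{equation}\label{eq:Y}
g^Th+\frac{\norm{h_\rho-h}^2}{2\eps}\le Y\le\frac{g^Th_\rho}\rho.
\end{equation}

On each cell of $\rho K$, the divergence of $h_\rho$ is the size of the pattern. Gaussian integration by parts and Lemma~\ref{Lem:iso} give $\EX\,g^Th_\rho\le2q\Phi(-\rho t)$. Hence $\EX Y\le\rho\mu(t)$.

Next, $\nabla Y=2h+(h_\rho-h)/\eps$. By Cauchy--Schwarz and \eqref{eq:Y}, $\norm{\nabla Y}^2\le(4+2/\eps)Y\le4Y/\eps$. In particular, $\sqrt Y$ is $\eps^{-1/2}$-Lipschitz, so $A(s)=\log\EX e^{sY}$ is finite for $s<\eps/2$. Apply the Gaussian logarithmic Sobolev inequality $\operatorname{Ent}(\psi^2)\le2\EX\norm{\nabla\psi}^2$ \citep[Chapter 5]{BLM2013} to $\psi=e^{sY/2}$. It gives $sA'-A\le(2s^2/\eps)A'$, which integrates to
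\[
A(s)\le\frac{s\,\EX Y}{1-2s/\eps}.
\]
With $s=\eps^2/2$, \eqref{eq:steiner} and \eqref{eq:Y} now give $\EX e^{sk}\le e^{s\mu(t)}$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:glm}]
Use Section~\ref{Sec:patterns} with $t_0=n\lambda$, so that $u=r$. Suppose first that $(a_j,t_j)$ is generic, with all $t_j\ge n\lambda$. Put $R=\sqrt n+\sqrt q+\sqrt{2\log(2/\delta)}$. The operator norm of $W$ is at most $R$ with probability at least $1-\delta/2$ \citep{Davidson2001}.

Suppose that $\norm W\le R$, and consider a minimizer with pattern $\xi\ne0$ of size $k$. Then $n\lambda\le R\norm u$ and $\norm\nu\le R\norm u$. Comparing the objective with its value at zero gives $\norm\theta\le\norm{\hat\beta}_1\le\ell(0)/(n\lambda)$. Hence $M\norm\theta\le\kappa R\norm u$.

If $\hat t<1/q$, then $k\le q\le\mu(\hat t)+1$. Otherwise $\norm u\in[\alpha_{i-1},\alpha_i]$ for some $1\le i\le i^*$, where
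\[
\alpha_i=\frac{n\lambda}R\Big(1+\frac1q\Big)^i,\qquad i^*=\lceil2q\log(qR)\rceil.
\]
For such $u$, we have
\[
\mu(n\lambda/\alpha_i)\le\mu(\hat t)+2\rho^{-2}\max_yy\phi(y)\le\mu(\hat t)+2.
\]
Moreover, the density in \eqref{eq:tangent} is at most $(1+1/q)^q\le e$ times the density of $\nu+\alpha_iP_{U^\perp}g$.

Combine this with Lemma~\ref{Lem:roots}(b), taking $\Lambda=\kappa R$, and with \eqref{eq:FD}. The probability that $\norm W\le R$ and that some minimizer has pattern $\xi$ with $\norm u\in[\alpha_{i-1},\alpha_i]$ is at most
\[
e(1+3\kappa R^4)\Pr(\alpha_ig\text{ has pattern }\xi).
\]
Sum over the patterns of size greater than $\mu(n\lambda/\alpha_i)+2x/\eps^2$, applying Lemma~\ref{Lem:conc} to $K/\alpha_i$, and then sum over $i$. The total is at most $e(1+3\kappa R^4)i^*e^{-x}$. This equals $\delta/2$ when $x=\log\{2e(1+3\kappa R^4)i^*/\delta\}$. Hence, with probability at least $1-\delta$,
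\begin{equation}\label{eq:final}
V\le\mu(\hat t)+2+2x/\eps^2.
\end{equation}

For the original problem, pass to the limit along generic families as in the proof of Theorem~\ref{Thm:law}. The vectors $u$ converge, and the size of a support cannot increase in the limit. So if \eqref{eq:final} fails for the original problem, it fails for all but finitely many of the perturbed problems. By Fatou's lemma, \eqref{eq:final} still holds with probability at least $1-\delta$. Finally, $2+2x/\eps^2$ is at most a universal constant times $\eps^{-2}\log\{(n+p)(1+\kappa)/\delta\}$.
\end{proof}

\end{document}
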